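\documentstyle[aps,prl]{revtex}

\begin{document}
\draft
\title{Off--Diagonal 5D Metrics with Arbitrarily Running Mass Hierarchies\\
and Rigidity of Stationary Brane Worlds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the ratio of particle masses to the Planck mass can vary along the branes in an exact warped spacetime. First we construct nonsingular off--diagonal solutions of the two--brane Randall--Sundrum model, with no added sources, in which this ratio is an arbitrary positive function of retarded time. They include transitions between any two values of the hierarchy, and they extend to bulk scalars with any superpotential. We compute the exact field of a light beam in these backgrounds, with its running Newton constant and Kaluza--Klein corrections. Then we prove that the hierarchy cannot have a stationary profile along one direction. Every uniformly regular stationary compactification which obeys the null energy condition and is periodic in two space directions is a Poincar\'e invariant warped product. This holds for any number of extra dimensions, arbitrary off--diagonal terms and brane tensions of either sign.
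\end{abstract}

\pacs{PACS numbers: 04.50.+h, 04.20.Jb, 04.30.-w}

In brane world models \cite{hw} matter is confined to a four dimensional (4D) wall while gravity propagates in a larger space. Randall and Sundrum (RS) \cite{rs} obtained the ratio of the TeV and Planck scales from the redshift between two such walls in 5D anti--de Sitter space ($AdS_5$). The distance between the walls is a field, the radion, so the hierarchy may depend on position. This field has been studied in linear theory \cite{cgr}, in nonlinear low energy approximations \cite{eff}, and exactly in homogeneous cosmology \cite{bdl}.

Off--diagonal metrics carry the gauge fields of Kaluza--Klein theory \cite{sal}, and Vacaru \cite{v} proposed using them to make the RS hierarchy anisotropic. In his examples a factor $e^{-k_y|y|}$, with $y$ a brane coordinate, multiplies both the particle masses and the Planck mass, and so cancels from their ratio. Exact off--diagonal waves of Siklos type \cite{siklos} were put on domain walls by Chamblin and Gibbons \cite{cg}. Emparan \cite{emp} found shock waves on one RS brane, and Coley and Hervik \cite{ch} embedded an arbitrary plane wave brane locally in a Siklos bulk. These solutions have one wall at a fixed position, and hence no radion. On the restrictive side, the null energy condition (NEC) forbids a speed of light which varies over the extra dimensions \cite{cf,gub}. Those arguments use static metrics without mixed components which are homogeneous along the branes.

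This paper has two results, both new to our knowledge. Theorem 1 gives exact two--brane solutions in which the dimensionless hierarchy is a free function of retarded time, with no restriction on amplitude or frequency. Theorem 2 shows that, in a regular spacetime obeying the NEC, no stationary off--diagonal metric makes the hierarchy depend on one brane coordinate or oscillate periodically in space. It extends the obstruction of Ref.~\cite{gub} to inhomogeneous and rotating metrics, and it determines the metric completely.

Let us take coordinates $(t,x^1,x^2,y,z)$, with $z$ the extra dimension, and put $u=(t-y)/\sqrt2$, $v=(t+y)/\sqrt2$, $r^2=x^ix^i$ and $\Delta=\partial_i\partial_i$, where $i=1,2$. We consider the ansatz
\begin{equation}
ds^2=G_{\alpha\beta}dx^\alpha dx^\beta=a^2(z)\left[-2\,du\,dv+H(u,x,z)\,du^2+dx^idx^i+dz^2\right],\qquad Z_1(u)\le z\le Z_2(u).
\label{ansatz}
\end{equation}
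The hidden brane is at $z=Z_1(u)$ and the visible brane at $z=Z_2(u)$, with the usual reflection symmetry at each. Dots and primes denote $\partial_u$ and $\partial_z$, and $a_j=a(Z_j)$.

To allow the bulk vacuum energy to run with $z$, we include a scalar $\phi$ with superpotential $W(\phi)$ \cite{dfgk}. The action is
\begin{equation}
S=4M^3\int d^5x\sqrt{-G}\left[R-(\nabla\phi)^2-2U\right]-24M^3\sum_{j=1,2}\epsilon_j\int d^4x\sqrt{-h}\,W,\qquad U=\frac92W_\phi^2-6W^2,
\label{action}
\end{equation}
plus the Gibbons--Hawking terms. The first integral covers one copy of the slab, $h$ is the induced metric, and $\epsilon_1=-\epsilon_2=1$. The RS model is the case $W=k$, $\phi={\rm const}$. Let ${\bf n}$ be the outward unit normal and ${\cal K}=\nabla{\bf n}$ the extrinsic curvature. Allowing brane matter $\tau_{\mu\nu}$ which does not couple to $\phi$, the field equations are
\begin{eqnarray}
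R_{\alpha\beta}&=&\partial_\alpha\phi\,\partial_\beta\phi+\frac23UG_{\alpha\beta},\qquad \Box\phi=U_\phi,\label{bulk}\\
{\cal K}_{\mu\nu}&=&\epsilon_jWh_{\mu\nu}+\frac{1}{8M^3}\left(\tau_{\mu\nu}-\frac13\tau^\lambda_{\ \lambda}h_{\mu\nu}\right),\qquad\nabla_{\bf n}\phi=-3\epsilon_jW_\phi.\label{junction}
\end{eqnarray}
For $H=0$, constant $Z_j$ and no matter, they are solved by
\begin{equation}
a'=-Wa^2,\qquad\phi'=3aW_\phi.\label{wall}
\end{equation}
We fix such a solution on an interval $I$ of $z$. Every warp factor with $(1/a)''>0$ arises for some $W$, as one sees by setting $W=(1/a)'$ and $\phi'^2=3aW'$.

We now reduce the equations for general $H$ and $Z_j$. Write $G=a^2\hat G$. The only Ricci component of $\hat G$ is $\hat R_{uu}=-\frac12(\Delta H+H'')$, and $\hat\nabla du=0$, $\hat\nabla dz=\frac12H'du^2$. The gradient norm and d'Alembertian of a function of $z$ do not involve $H$. Thus the scalar equation is unchanged, and the conformal transformation law of the Ricci tensor gives
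\[
R_{\alpha\beta}-\partial_\alpha\phi\,\partial_\beta\phi-\frac23UG_{\alpha\beta}=-\frac12\left[\Delta H+a^{-3}(a^3H')'\right]\partial_\alpha u\,\partial_\beta u .
\]
The conormal $\nu=dz-\dot Z_jdu$ of a brane has unit $\hat G$--norm for any $Z_j(u)$. Its dual vector is $\partial_z+\dot Z_j\partial_v$, and $\hat\nabla\nu=(\frac12H'-\ddot Z_j)du^2$. Since ${\bf n}=-\epsilon_ja\nu$ as a one--form, Eq.~(\ref{wall}) gives the scalar junction condition, and also
\[
{\cal K}=\epsilon_jWh-\epsilon_ja_j\left(\frac12H'-\ddot Z_j\right)du^2 .
\]
For brane matter of the form $\tau_{uu}(u,x)\,du^2$, the full nonlinear system is therefore equivalent to
\begin{equation}
(a^3H')'+a^3\Delta H=0,\qquad H'|_{Z_j}=2\ddot Z_j-\frac{\epsilon_j\tau_{uu}}{4M^3a_j}.
\label{reduced}
\end{equation}
This is a Neumann problem on each wave front, with the brane accelerations as data.

{\it Theorem 1. Let $Z_1(u)<Z_2(u)$ be arbitrary smooth functions with values in $I$, and let $\Pi_{ij}(u)$ be any smooth symmetric traceless matrix. Put $F(u,z)=\int_{Z_1}^za^3dz$ and $F_0(u)=F(u,Z_2)$. Then the metric (\ref{ansatz}) with
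\begin{equation}
H=Ar^2+\Pi_{ij}x^ix^j+2\int_{Z_1}^z\frac{a_1^3\ddot Z_1-2AF}{a^3}\,dz,\qquad A(u)=\frac{a_1^3\ddot Z_1-a_2^3\ddot Z_2}{2F_0},
\label{solution}
\end{equation}
solves (\ref{bulk}) and (\ref{junction}) with no brane matter. Up to coordinate changes, these are all the matter--free solutions of the form (\ref{ansatz}), (\ref{wall}) with $H=O(r^2)$. If the $Z_j$ stay in a compact part of $I$, then no causal geodesic, reflected at the branes, escapes to infinity or acquires unbounded velocity in finite affine parameter.}

To verify this, note that $a^3H'=2a_1^3\ddot Z_1-4AF$ and $\Delta H=4A$. This gives the bulk equation and the condition at $Z_1$. The choice of $A$ is the condition at $Z_2$.

For uniqueness we introduce, at each $u$, the Neumann modes of the interval $[Z_1,Z_2]$:
\begin{equation}
-(a^3\psi_n')'=\mu_n^2a^3\psi_n,\qquad\int_{Z_1}^{Z_2}a^3\psi_n\psi_l\,dz=F_0\delta_{nl},\qquad\psi_0=1,\quad\mu_0=0.
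\label{modes}
\end{equation}
The difference of two solutions has coefficients with $\Delta h_n=\mu_n^2h_n$. Polynomial growth and the Fourier transform force $h_n=0$ for $n\ge1$, while $h_0$ is a harmonic polynomial of degree at most two. Its quadratic part changes $\Pi$. Its affine part is removed by the usual $u$--dependent translation of $x^i$, together with a shift of $v$.

Finally, along a causal geodesic $\gamma$ with affine parameter $\lambda$, both $p=a^2du/d\lambda$ and $\kappa=-G(d\gamma/d\lambda,d\gamma/d\lambda)$ are conserved, also at reflections. If $p=0$ the geodesic is a complete orbit of $\partial_v$. Otherwise $du/d\lambda$ is bounded, and
\[
\frac{d^2x^i}{du^2}=2Ax^i\cdot\frac12+\Pi_{ij}x^j,\qquad\frac{d^2z}{du^2}=\frac12H'-\frac{\kappa\,aa'}{p^2}.
\]
The first equation is linear, and reflections preserve $dx^i/du$. The right side of the second is bounded on bounded ranges of $u$, and a reflection reverses the sign of $dz/du-\dot Z_j$. Choose a smooth $\varpi(u,z)$ equal to $\dot Z_j$ on each brane. Then $|dz/du-\varpi|$ is continuous at reflections and is bounded by Gronwall's inequality. The constancy of $\kappa$ then bounds $dv/du$. This proves the theorem.

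In the RS model the solution is elementary. Take $a=1/(kz)$ and $Z_1=1/k$, and write $Z_2=1/(k\Omega)$ with $\Omega=e^{-k\pi r_c(u)}$. The coordinate $\varphi$ defined by $z=k^{-1}e^{kr_c(u)\varphi}$ puts the branes at $\varphi=0,\pi$. After a shift of $v$, and with elongated differentials like those of Ref.~\cite{v},
\begin{eqnarray}
ds^2&=&e^{-2kr_c\varphi}\left(-2\,du\,\delta v+dx^idx^i\right)+r_c^2\,\delta\varphi^2,\qquad\delta v=dv-\frac12H\,du,\quad\delta\varphi=d\varphi+\varphi\,\frac{\dot r_c}{r_c}\,du,\nonumber\\
H&=&A\left(r^2+z^2-\frac12k^2z^4\right)+\Pi_{ij}x^ix^j,\qquad A=\frac{\Omega\ddot\Omega-2\dot\Omega^2}{1-\Omega^2}.
\label{rswave}
\end{eqnarray}
Here $r_c(u)>0$ is arbitrary, while the cosmological constant and the tensions keep their RS values. The function $r_c$ is not a coordinate effect, since $\pi r_c(u)$ is the length of the geodesics which run orthogonally from the hidden brane to the visible one. The Weyl tensor is of null type, so all polynomial invariants of the Riemann tensor have their $AdS_5$ values. It does not vanish where $A\ne0$, because $H''-\frac12\Delta H=-6Ak^2z^2$.

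A mass parameter $m_0$ on the visible brane appears as $m=a_2m_0$. The coefficient of the 4D curvature term is $2M_{Pl}^2$, with $M_{Pl}^2=2M^3F_0$. Only the ratio is independent of the choice of units, and for (\ref{rswave}) it is
\begin{equation}
\frac{m^2}{M_{Pl}^2}=\frac{k\,m_0^2}{M^3}\,\frac{\Omega^2(u)}{1-\Omega^2(u)}.
\label{ratio}
\end{equation}
It can be any smooth positive function of $u$. For example, take $\Pi=0$ and let $\Omega$ be constant outside a bounded interval of $u$. The spacetime is then an exact RS vacuum before and after the pulse, with independently chosen hierarchies. One may pass from $\Omega=1/2$ to $\Omega=10^{-15}$ without a singularity or a collision of the branes.

These waves also solve the low energy theory of Refs.~\cite{eff} exactly. The hidden brane metric $h$ has $R_{uu}=-2A$. For $g_E=fh$ with $f=1-\Omega^2$, the only Ricci component is
\[
R^E_{uu}=-2A-\frac{\ddot f}{f}+\frac32\frac{\dot f^2}{f^2}=\frac{6\dot\Omega^2}{(1-\Omega^2)^2}.
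\]
This is the 4D Einstein equation for the massless scalar $\sqrt6\,{\rm artanh}\,\Omega$, whose wave equation holds identically. No assumption of slow variation was needed.

The running of $M_{Pl}$ can be measured on the brane. Add a light beam $\tau_{uu}=\tau(u)\delta^2(x)$ on the visible brane. By the linearity of (\ref{reduced}) we may add $\sum_nh_n\psi_n$ to $H$, where projection on the modes (\ref{modes}) gives
\[
(\Delta-\mu_n^2)h_n=-\frac{a_2^2\,\psi_n(Z_2)}{4M^3F_0}\,\tau\,\delta^2(x).
\]
The exact change of $H$ on the visible brane is therefore
\begin{equation}
\delta H=8G_N(u)\,\tau(u)\Big[-\ln r+\sum_{n\ge1}\psi_n(Z_2)^2K_0\big(\mu_n(u)r\big)\Big],\qquad G_N=\frac{a_2^2}{64\pi M^3F_0}.
\label{force}
\end{equation}
The series converges for $r>0$, since $\mu_n$ grows linearly in $n$ and the $\psi_n$ are uniformly bounded. The first term is the field of the beam in 4D general relativity, and $G_Nm_0^2=m^2/(32\pi M_{Pl}^2)$. The remaining terms come from Kaluza--Klein gravitons with running masses $\mu_n(u)/a_2(u)$. Equation (\ref{force}) extends the shock wave of Ref.~\cite{emp} to two moving branes. The source is traceless, so $G_N$ is the tensor coupling alone.

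We turn to the stationary dependence on $y$ proposed in Ref.~\cite{v}. We drop both the ansatz and the action. Let ${\cal M}={\bf R}^4\times\Sigma$, where ${\bf R}^4$ has coordinates $(t,x^1,x^2,y)$ and $\Sigma$ is a compact connected manifold of any positive dimension. The boundary components of ${\cal M}$, if there are any, are the branes. We assume the following of the smooth Lorentzian metric $G$.

(a) It is independent of $t$, and periodic in $x^1$ and $x^2$ (for instance, independent of them). It may depend arbitrarily on $y$ and on the point of $\Sigma$.

(b) It is uniformly regular. That is, in a fixed finite atlas of $\Sigma$ the components $G_{\alpha\beta}$ and $G^{\alpha\beta}$ are bounded, as are their derivatives of each order, and $G_{tt},G^{tt}\le-\varepsilon$ for some $\varepsilon>0$.

(c) $R_{\alpha\beta}\ell^\alpha\ell^\beta\ge0$ for all null $\ell$, and ${\cal K}(\ell,\ell)\ge0$ for all null $\ell$ tangent to the boundary.

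By the Einstein and junction equations, (c) is the NEC for the bulk and brane matter. Cosmological constants and tensions drop out of it, whatever their signs.

{\it Theorem 2. Under (a)--(c), ${\cal M}$ is isometric to ${\bf R}^4\times\Sigma'$ with the metric
\begin{equation}
ds^2=a^2\,\eta_{\mu\nu}dX^\mu dX^\nu+ds^2_{\Sigma'},
\label{rigid}
\end{equation}
where $\Sigma'$ is a compact Riemannian manifold and $a>0$ is a function on $\Sigma'$. In particular, in a two--brane 5D model the redshift between the branes is constant.}

The theorem belongs to the family of splitting theorems \cite{cgs}. Galloway \cite{gal} showed that in a null complete spacetime obeying the NEC, a null line lies in a totally geodesic null hypersurface; see Ref.~\cite{min} for a recent Finsler extension. Static versions, including ones with boundary, appear in Refs.~\cite{gsw,wylie}. We need to allow rotation and branes together, and to obtain the whole Poincar\'e group, so we give a direct proof. From that literature we borrow Busemann functions, and the idea that a curvature bound makes the heat flow preserve gradient bounds \cite{be}. We use without proof only Schauder theory \cite{lsu} and the weak, strong and Hopf maximum principles \cite{pw} for linear uniformly parabolic equations with oblique boundary conditions.

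We begin with a differential inequality. Let $\Gamma$ be the group generated by time translations and the two periods. The quotient $N={\cal M}/\Gamma=T^2\times{\bf R}\times\Sigma$ is a cylinder. Bounds below refer to fixed product Riemannian metrics, and $C$ denotes positive constants. Put $\xi=\partial_t$ and $V^2=-G_{tt}$. Fix $c\in{\bf R}^2$ in a disc about zero so small that $\theta_0=t+c_ix^i$ has uniformly timelike gradient. For a function $w$ on $N$ put
\[
\theta=\theta_0+w,\qquad Q=G^{\alpha\beta}\partial_\alpha\theta\,\partial_\beta\theta,\qquad B=\nabla\nabla\theta .
\]
The form $G^{\alpha\beta}$ is positive definite on covectors which annihilate $\xi$. Hence $\Box$ is uniformly elliptic on $N$, and
\begin{equation}
\partial_sw=\Box\theta,\qquad\nabla_{\bf n}\theta=0\ \mbox{ on the boundary},
\label{flow}
\end{equation}
is a linear parabolic problem in divergence form, with an auxiliary parameter $s$. Commuting derivatives, and differentiating the boundary condition along $\nabla\theta$, we get
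\begin{equation}
(\partial_s-\Box)Q=-2B^{\alpha\beta}B_{\alpha\beta}-2\,{\rm Ric}(\nabla\theta,\nabla\theta),\qquad\nabla_{\bf n}Q=-2{\cal K}(\nabla\theta,\nabla\theta).
\label{bochner}
\end{equation}

Suppose that $d\theta$ and $B$ are bounded. Since $G(\nabla\theta,\xi)=1$, we have $1+V^2Q\ge0$. The vector
\[
\ell=\nabla\theta+\beta\xi,\qquad\beta=-\frac{Q}{1+\sqrt{1+V^2Q}},
\]
has zero norm, is tangent to the boundary, and satisfies $|\beta|\le|Q|$. By (c), both ${\rm Ric}(\nabla\theta,\nabla\theta)$ and ${\cal K}(\nabla\theta,\nabla\theta)$ are at least $-C|Q|$. Where $V^2|Q|\le\frac12$, complete $\ell$ to a bounded null frame $\ell,\ell',e_A$ with $G(\ell,\ell')=-1$. Then
\begin{equation}
B^{\alpha\beta}B_{\alpha\beta}=\sum B_{AB}^2-4\sum B_{\ell A}B_{\ell'A}+2B_{\ell\ell}B_{\ell'\ell'}+2B_{\ell\ell'}^2,\qquad B(\ell,\cdot)=\frac12dQ+\beta B(\xi,\cdot).
\label{frame}
\end{equation}
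Thus $B^{\alpha\beta}B_{\alpha\beta}\ge-C(|Q|+|dQ|)$. This bound is trivial where $V^2|Q|>\frac12$. We obtain
\begin{equation}
(\partial_s-\Box)Q\le C(|Q|+|dQ|),\qquad\nabla_{\bf n}Q\le C|Q|.
\label{ineq}
\end{equation}
These can be written as linear inequalities for $Q$ with bounded coefficients. We draw three consequences.

(i) The flow preserves $Q\le0$, by the weak maximum principle for bounded functions.

(ii) If $Q\le0$ for $0<s\le1$, and $Q$ vanishes at one point when $s=1$, then $Q\equiv0$ for $0<s\le1$. This follows from the strong principle and the Hopf lemma on each interval $[s_0,1]$ with $s_0>0$.

(iii) If $Q\equiv0$ along the flow, then $B(\nabla\theta,\cdot)=0$, and (\ref{bochner}), (\ref{frame}) and (c) give $B_{AB}=0$. So $\Box\theta=0$, and $B$ vanishes on pairs of vectors orthogonal to $\nabla\theta$.

Next we choose initial data. At each point of $N$, the covectors $dw$ for which $Q\le0$ form a solid ellipsoid. It contains a fixed ball about zero and lies in another. Its support function is a Finsler norm, whose nonsymmetric distance $D$ is comparable to the product distance. A Lipschitz function $w$ has $Q\le0$ almost everywhere if and only if $w(P')-w(P)\le D(P,P')$ for all $P,P'$.

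Shortest curves from $y=-n$ to $y=n$ all cross the compact section $y=0$. A subsequence therefore converges to a unit speed curve $\gamma:{\bf R}\to N$ with $D(\gamma(\sigma),\gamma(\sigma'))=\sigma'-\sigma$ for $\sigma<\sigma'$. By the triangle inequality, the Busemann function
\[
b(P)=\lim_{n\to\infty}\left[D(\gamma(-n),P)-n\right]
\]
exists, has $Q\le0$ almost everywhere, and satisfies $b(\gamma(\sigma))=\sigma$.

To start the flow from $b$ we approximate it. By convexity, $(1-\epsilon)b$ has $Q\le-\epsilon/C$. Mollify it at a sufficiently small scale, using a uniform partition of unity and shifting the mollifier inward near the boundary. This gives a smooth $\tilde b$ with bounded derivatives and $Q\le-\epsilon/2C$.

Now let $\rho$ be the geodesic distance from the boundary, in a collar, and put $\omega=\nabla\rho\cdot\nabla(\theta_0+\tilde b)$. Choose a smooth $\chi$ which is constant on $[1,\infty)$ and has $\chi(0)=0$, $\chi'(0)=1$, $0\le\chi'\le1$. Extend $\omega$ to $N$ with bounded derivatives and subtract $\delta\,\chi(\rho/\delta)\,\omega$ from $\tilde b$. This enforces the boundary condition, and it changes $Q$ by $-\omega^2\chi'(2-\chi')+O(\delta)$. For small $\delta$ we still have $Q<0$.

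Schauder theory solves (\ref{flow}) for these data, with $d\theta$ and $B$ bounded for $0\le s\le1$. By (i) the solutions have $Q\le0$, so they are uniformly Lipschitz. Integrating (\ref{flow}) against a bump function of radius $\sqrt s$ then shows that $w$ moves by at most $C\sqrt s$, uniformly in the approximation. Let $\epsilon\to0$ and use the Schauder estimates at positive $s$. A subsequence converges to a smooth solution $w_s$, $0<s\le1$, with
\begin{equation}
Q\le0,\qquad|w_s-b|\le C\sqrt s.
\label{wbound}
\end{equation}
Its derivatives of each positive order are bounded on every $[s_0,1]$.

We claim that the flow does not move $b$ at all. Let $Q_1$ be $Q$ at $s=1$, and put $f(\sigma)=(w_1-b)(\gamma(\sigma))$. This is a bounded Lipschitz function. The ball of radius $|Q_1|/C$ about $dw_1$ lies in the ellipsoid, so almost everywhere
\begin{equation}
\frac{df}{d\sigma}=dw_1\Big(\frac{d\gamma}{d\sigma}\Big)-1\le\frac1C\,Q_1(\gamma(\sigma))\le0.
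\label{monotone}
\end{equation}
Hence $Q_1(\gamma(\sigma_n))\to0$ along some sequence $\sigma_n\to+\infty$. Translate in $y$ to bring $\gamma(\sigma_n)$ into the section $y=0$, and subtract $\sigma_n$ from $b$ and $w_s$. By (b) and the derivative bounds, a subsequence converges locally. The limit is a metric obeying (a)--(c), together with a solution obeying (\ref{wbound}) whose $Q_1$ vanishes at a point. By (ii) and (iii) this solution is independent of $s$, so it equals its initial value. Therefore $f(\sigma_n)\to0$.

The same argument applies as $\sigma\to-\infty$. Since $f$ is monotone, $f\equiv0$, and (\ref{monotone}) shows that $Q_1$ vanishes on $\gamma$. Applying (ii) and (iii) on ${\cal M}$ itself proves the claim. For every $c$ in the disc we have thus found a smooth $\theta_c=\theta_0+b$ with
\begin{equation}
\Box\theta_c=0,\qquad\nabla\theta_c\cdot\nabla\theta_c=0,\qquad\nabla_{\bf n}\theta_c=0.
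\label{null}
\end{equation}

These functions supply the Minkowski coordinates. Let ${\cal V}$ be the space of smooth solutions of $\Box\theta=0$, $\nabla_{\bf n}\theta=0$, modulo constants, whose differentials are bounded and $\Gamma$--invariant. Each has the form $p_0t+c_ix^i+w$, and its flux $\Phi$ through a section $y={\rm const}$ of $N$ is independent of $y$.

The numbers $(p_0,c,\Phi)$ determine the element. Indeed, suppose they all vanish. The Dirichlet integral of $w$ between two sections equals a difference of two boundary terms. Since $\Phi=0$, we may subtract the sectional mean of $w$ in each term. The Poincar\'e inequality then bounds it by $C\int|dw|^2$ over that section. These terms are bounded, so the total Dirichlet integral is finite. They then tend to zero along suitable sequences $y\to\pm\infty$, and so $dw=0$. Hence $\dim{\cal V}\le4$.

For $c\ne c'$ the midpoint $\frac12(\theta_c+\theta_{c'})$ has
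\[
Q=-\frac14\nabla(\theta_c-\theta_{c'})\cdot\nabla(\theta_c-\theta_{c'})\le0 .
\]
This is not identically zero, so by (ii) it is negative everywhere. If $\dim{\cal V}$ were 3, the numbers $(p_0,c)$ would determine the element, and the midpoint would be the null function $\theta_{(c+c')/2}$. Hence $\dim{\cal V}=4$.

Each point $P\in{\cal M}$ defines a quadratic form $q_P(\theta)=(\nabla\theta\cdot\nabla\theta)(P)$ on ${\cal V}$. On the hyperplane $p_0=1$ it is a polynomial in $(c,\Phi)$ which vanishes at all the $\theta_c$ and at none of their midpoints. It cannot be affine or a product of two affine functions, because two of the $\theta_c$ would then lie in one plane of zeros. So it is irreducible.

For any two points, $q_P$ and $q_{P'}$ have a common zero above every $c$ in the disc. If they were coprime, eliminating $\Phi$ would give a nonzero polynomial in $c$ vanishing on the disc. They are therefore proportional, with a positive factor because both are negative at midpoints. So $q_P=a^{-2}(P)\,q$ for one fixed form $q$. This form takes a negative value. It is positive definite on $p_0=0$, since there $q(\theta)=0$ implies $d\theta=0$ at every point. Thus $q$ is Lorentzian, and ${\cal V}$ has a basis $X^\mu$ with
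\begin{equation}
\nabla X^\mu\cdot\nabla X^\nu=a^{-2}\eta^{\mu\nu}.
\label{gram}
\end{equation}

It remains to compute the Hessians $B^\mu=\nabla\nabla X^\mu$. Call a vector vertical if it is orthogonal to all the $\nabla X^\mu$. Statement (iii) applies to a multiple of $p_\mu X^\mu$ for every constant null $p$. Null vectors span ${\bf R}^4$, so each $B^\mu$ vanishes on pairs of vertical vectors.

For vertical $Y$ put $J^{\mu\nu}=B^\mu(Y,\nabla X^\nu)$. By (iii), $p_\mu J^{\mu\nu}p'_\nu=0$ whenever $p$ is null and $p'$ is orthogonal to $p$. Every null vector is therefore an eigenvector of $J$, so $J$ is a multiple of $\eta$. Differentiating (\ref{gram}) along $Y$ gives $J^{\mu\nu}=\frac12Y(a^{-2})\eta^{\mu\nu}$.

Finally put $\zeta^\mu=\nabla X^\mu\cdot\nabla a^{-2}$. Differentiating (\ref{gram}) along $\nabla X^\lambda$ and permuting indices gives
\[
2B^\mu(\nabla X^\nu,\nabla X^\lambda)=\eta^{\mu\nu}\zeta^\lambda+\eta^{\mu\lambda}\zeta^\nu-\eta^{\nu\lambda}\zeta^\mu .
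\]
Taking the trace, $0=\Box X^\mu=-a^2\zeta^\mu$. Altogether,
\[
\nabla X^\mu\cdot\nabla a=0,\qquad B^\mu=-dX^\mu\otimes d\ln a-d\ln a\otimes dX^\mu .
\]

These equations say that the vector fields $a^2\nabla X^\mu$ preserve $a$ and are parallel for the metric $a^{-2}G$. The fields are tangent to the boundary. They are complete, because $\nabla X^\mu$ is bounded and $a$ is constant on their orbits. Their commuting flows give (\ref{rigid}), with $\Sigma'=\{X^\mu=0\}$.

To see that $\Sigma'$ is compact, take the element of ${\cal V}$ with $p_0=c=0$ and $\Phi=1$. The corresponding flow splits $N$ as ${\bf R}$ times a connected level set. Since $N$ has two ends, this level set is compact, and $\Sigma'$ embeds in it as a closed subset. Theorem 2 is proved.

Neither periodicity nor regularity can simply be omitted. Replace the flat slices of the RS vacuum by a curved 4D metric $\bar g$. This adds ${\rm Ric}(\bar g)$ to the 5D Ricci tensor and keeps the branes umbilic. If $\bar g$ is the product of 2D Minkowski space with a rounded cone of nonnegative curvature, as for a cosmic string, then (b) and (c) hold but (\ref{rigid}) fails. So we cannot allow arbitrary dependence on two space coordinates. If instead $\bar g=\eta/\cosh^2k_yy$, a smoothed form of the profile in Ref.~\cite{v}, then (a) and (c) hold. But (b) fails, and light reaches $y=\pm\infty$ at finite affine parameter.

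In conclusion, the RS hierarchy can run exactly, with any profile, when the profile travels at the speed of light. The moving branes then determine the off--diagonal components through (\ref{solution}), and the running Newton constant is given by (\ref{force}). Two vacua with different hierarchies can be joined by such a wave. They cannot be joined by a uniformly regular planar wall at rest unless the NEC is violated, whatever the bulk fields and the stabilizing potential may be.

Some questions remain open. The waves use a massless radion, and we have not constructed their analogue in a stabilized model \cite{gw}. Like other plane waves they have infinite transverse extent, and we have not studied their stability or their collisions. It would also be useful to know whether Theorem 2 holds for quasiperiodic metrics, or with the NEC replaced by its averaged form.

\end{document}
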